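\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\trace}{Tr}

\title{Traces of Hypergraphs via Small Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\trace(n,m,q)$ be the largest $T$ such that any $m$ distinct subsets of an $n$-element set have at least $T$ distinct intersections with some set of $q$ elements. Alon, Moshkovitz and Solomon proved that if $r,\alpha^{-1}\le n^{o(1)}$ then $\trace(n,n^r,\alpha n)=n^{\mu(1+o(1))}$, where
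$$\mu=\frac{r+1-\log(1+\alpha)}{2-\log(1+\alpha)},$$
and that the error is polylogarithmic when $r$ is bounded and $\alpha^{-1}$ is polylogarithmic. We give a short, self-contained proof of both statements. It uses no form of the Kruskal--Katona Theorem. Its main step, proved by two applications of double counting, is that a locally sparse hypergraph has a small vertex set of small positive degree.

The argument also identifies the logarithmic factor: for fixed $r>1$ and $0<\alpha<1$, the order of $\trace(n,n^r,\alpha n)$ is $n^\mu/(\log n)^{\nu}$, with $\nu=\frac{1-\log(1+\alpha)}{2-\log(1+\alpha)}$.
\end{abstract}

\section{Introduction}

Let $\FF\sub 2^{[n]}$ be a hypergraph. Its \emph{trace} on a set $I\sub[n]$ is $\FF_I=\{e\cap I : e\in\FF\}$. We write $\trace(\FF,q)$ for the maximum of $|\FF_I|$ over sets $I$ of at most $q$ vertices, and study the function
$$\trace(n,m,q)=\min\big\{\trace(\FF,q) \,:\, \FF\sub 2^{[n]},\ |\FF|=m\big\}.$$

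The first result on this function is the lemma of Sauer~\cite{Sa} and Perles and Shelah~\cite{Sh}, according to which $\trace(n,m,q)=2^q$ once $m>\sum_{i<q}\binom ni$. The survey of Li, Ma and Rong~\cite{LMR} describes many later developments.

We are concerned with the range in which $m=n^r$ and $q=\alpha n$. Throughout, logarithms are in base $2$, and for $r\ge1$ and $0<\alpha\le1$ we put
$$\lambda=\log(1+\alpha),\qquad \mu=\frac{r+1-\lambda}{2-\lambda}=1+\frac{r-1}{2-\lambda},\qquad \nu=\frac{1-\lambda}{2-\lambda}.$$
Thus $0<\lambda\le1$ and $\frac{r+1}{2}\le\mu\le r$.

This range was first studied by Bollob\'as and Radcliffe~\cite{BR}. For a fixed integer $r\ge2$ and fixed $\alpha$ they proved that $\trace(n,n^r,\alpha n)=\Omega(n^{\lambda r})$, with a better exponent when $\alpha<\sqrt2-1$. They also constructed hypergraphs with $\sum_{i\le r}\binom ni$ edges whose traces on $n/2$ vertices all have size $o(n^r)$. The correct exponent was found by Alon, Moshkovitz and Solomon. In their theorem, $\tilde\Theta$ hides polylogarithmic factors.

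\begin{theo}[Alon--Moshkovitz--Solomon~\cite{AMS}]\label{th:AMS}
Let $r\ge1$ and $0<\alpha\le1$.
\begin{enumerate}
\item If $r,\alpha^{-1}\le n^{o(1)}$ then $\trace(n,n^r,\alpha n)=n^{\mu(1+o(1))}$.
\item If $r=O(1)$ and $\alpha^{-1}\le(\log n)^{O(1)}$ then $\trace(n,n^r,\alpha n)=\tilde\Theta(n^\mu)$.
\end{enumerate}
\end{theo}

The lower bound is the difficult half. In~\cite{AMS} one passes to a uniform layer and proves a sparse version of the Kruskal--Katona Theorem for it, by approximately decomposing the layer into links, regularizing them and controlling their overlaps. The resulting bounds on shadows are then combined through an inequality for partial binomial sums. We know of no other proof in the literature.

\subsection{Our results}

We give a short proof of the following explicit form of Theorem~\ref{th:AMS}.

\begin{theo}[Main result]\label{th:main}
Let $n\ge2^{16}$, $r\ge1$ and $0<\alpha\le1$ satisfy $4r\log n\le\alpha\sqrt n$. Then
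$$\frac{\alpha^{2r+3}}{8}\cdot\frac{n^\mu}{(r\log n)^{\nu}}\;\le\;\trace(n,n^r,\alpha n)\;\le\;2^{10}\,n^\mu .$$
\end{theo}

Both parts of Theorem~\ref{th:AMS} follow at once. In either part, the hypothesis of Theorem~\ref{th:main} holds for large $n$. The ratio of the two bounds is at most $2^{13}\alpha^{-(2r+3)}r\log n$. In the first part this is $n^{o(\mu)}$, because $2r+3\le5\mu$ and $\mu\ge1$. In the second part it is $(\log n)^{O(1)}$.

The power of $\log n$ in our lower bound is the correct one. This is not needed for Theorem~\ref{th:AMS}, but it takes only a few more lines.

\begin{theo}[Order of magnitude]\label{th:sharp}
For fixed $r>1$ and $0<\alpha<1$,
$$\trace(n,n^r,\alpha n)=\Theta\big(n^\mu/(\log n)^{\nu}\big).$$
\end{theo}

For example, at $r=2$ and $\alpha=1/2$ the estimate $\tilde\Theta(n^{1.7066\ldots})$ of~\cite{AMS} becomes
$$\trace(n,n^2,n/2)=\Theta\big(n^{1.7066\ldots}/(\log n)^{0.2933\ldots}\big).$$

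\paragraph{Organization.}
Section~\ref{sec:LB} contains the lower bound in Theorem~\ref{th:main}. The upper bound is proved in Subsection~\ref{sec:UB} and refined in Subsection~\ref{sec:log} to give Theorem~\ref{th:sharp}.

\paragraph{Proofs overview.}
Suppose that $\FF$ is closed under taking subsets, and let $T=\trace(\FF,\alpha n)$. Give each edge $e$ the weight $\alpha^{|e|}$. Averaging over a random set of $\alpha n$ vertices shows that the total weight is at most $2T$. On the other hand, as long as more than $T$ edges remain, we find a set $U$ of $O(r)$ vertices that lies in at least one and at most $D$ edges, where $D$ is about $T/n$. We delete these edges and repeat. Each deleted batch has average weight at least $\alpha^{O(r)}D^{\lambda-1}$, and the batches are disjoint by construction. Hence $T$ is at least about $n^r(T/n)^{\lambda-1}$, and solving for $T$ gives $n^\mu$.

Several ingredients come from earlier work. The reduction to down-closed hypergraphs is due to Alon~\cite{Al} and Frankl~\cite{Fr}. We claim no novelty for Lemma~\ref{lem:weight} or for the averaging step, which together give the bound $\Omega(n^{\lambda r})$ of~\cite{BR}. Passing to links one vertex at a time, and testing sparsity on a union of links, are ideas from~\cite{AMS}. Bukh and Goaoc~\cite{BG} delete faces of low degree, and grow unions up to a prescribed size, in their work on traces on a bounded number of vertices. The construction for the upper bound is that of~\cite{AMS}, with a shorter analysis. What is new is Lemma~\ref{lem:link} and its use in the deletion process, which together replace the sparse Kruskal--Katona Theorem, and the estimate in Subsection~\ref{sec:log}.

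\medskip\noindent
We take $n^r$ to be an integer. Rounding it changes $n^\mu$ by a factor of at most $2$, so this does not affect the asymptotic statements. The number $\alpha n$ need not be an integer.

\section{Small Links and Traces Lower Bound}\label{sec:LB}

A hypergraph $\FF$ is \emph{down-closed} if every subset of an edge is an edge. In that case $\FF_I$ consists of the edges contained in $I$. For a vertex set $U$, the \emph{link} and the \emph{degree} of $U$ are
$$\FF(U)=\{e\setminus U : U\sub e\in\FF\}\qquad\text{and}\qquad d(U)=|\FF(U)|.$$
Links of a down-closed hypergraph are down-closed. We start with two known facts, and include their proofs for completeness.

\begin{lemma}[Alon~\cite{Al}, Frankl~\cite{Fr}]\label{lem:down}
The minimum in the definition of $\trace(n,m,q)$ is attained by a down-closed hypergraph.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and replace every edge $e\ni v$ by $e\setminus\{v\}$ unless the latter is already an edge. This preserves the number of edges and the traces on sets avoiding $v$. Now let $v\in I$ and $A\sub I\setminus\{v\}$. If the new trace on $I$ contains $A\cup\{v\}$, then the old one contains both $A$ and $A\cup\{v\}$. If the new trace contains $A$, then the old one contains at least one of these two sets. So no trace grows. Every nontrivial step of this kind decreases $\sum_e|e|$, and when no such step is possible the hypergraph is down-closed.
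\end{proof}

Define the \emph{weight} of a hypergraph $\GG$ by $w(\GG)=\sum_{e\in\GG}\alpha^{|e|}$.

\begin{lemma}\label{lem:weight}
Every down-closed hypergraph $\GG$ satisfies $w(\GG)\ge|\GG|^{\lambda}$.
\end{lemma}

\begin{proof}
We use induction on $|\GG|$, the case $|\GG|\le1$ being trivial. Take a vertex $v$ that lies in some edge. The edges avoiding $v$ and the link of $v$ are down-closed hypergraphs, of sizes $a\ge b\ge1$ with $a+b=|\GG|$. By induction, $w(\GG)\ge a^\lambda+\alpha b^\lambda$. Since $z\mapsto z^\lambda$ is concave and $a\ge b$,
$$(a+b)^\lambda-a^\lambda\le(2b)^\lambda-b^\lambda=\alpha b^\lambda .$$
Hence $w(\GG)\ge(a+b)^\lambda$.
\end{proof}

\subsection{Finding a small link}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:link}
Let $k,q,T>0$ be real and let $s$ be a positive integer. Let $\GG$ be a hypergraph with edges of size at most $k$, in which every set of at most $q$ vertices contains at most $T$ edges. If
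$$T<|\GG|\le(q/2k)^s,$$
then some set of at most $s+1$ vertices has degree at least $1$ and at most $2kT/q$.
\end{lemma}

\begin{proof}
Let $N(U)$ be the union of the edges containing $U$, and call $U$ \emph{narrow} if $|N(U)|\le q/2$.

We first show that every vertex $u$ that lies in an edge belongs to $N(U)$ for some narrow $U$ with $|U|\le s$. For any set $U$ we have
$$\sum_{v\in N(U)}d(U\cup\{v\})=\sum_{U\sub e\in\GG}|e|\le k\,d(U).$$
So if $U$ is not narrow, some $v\in N(U)$ satisfies $1\le d(U\cup\{v\})<(2k/q)\,d(U)$. Start with $U=\{u\}$, and add such a vertex as long as $U$ is not narrow. After $s$ additions we would have $1\le d(U)<(2k/q)^s|\GG|\le1$, which is impossible. We therefore stop at a narrow set $U$ with $|U|\le s$ and $u\in U\sub N(U)$.

Since $|\GG|>T$, the edges cover more than $q$ vertices. Hence so do the sets $N(U)$ just found. Each of them has size at most $q/2$, so by taking them one at a time we obtain a union $I$ of such sets with $q/2<|I|\le q$. At most $T$ edges are contained in $I$, so some vertex $v\in I$ lies in at most $kT/|I|\le2kT/q$ of these edges. By the construction of $I$, there is a set $U$ with $|U|\le s$ and $v\in N(U)\sub I$. Some edge contains $U\cup\{v\}$, and every such edge contains $v$ and is contained in $I$. Thus $1\le d(U\cup\{v\})\le2kT/q$.
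\end{proof}

\subsection{Lower bound for traces}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Put $m=n^r$, $k=r\log n$, $q=\alpha n$ and $s=\ceil{2r}$. The hypothesis $4k\le\alpha\sqrt n$ gives $k^2\le q/2$ and $(q/2k)^s\ge n^{s/2}\ge m$. By Lemma~\ref{lem:down} it suffices to bound $T=\trace(\FF,q)$ for a down-closed $\FF$ with $m$ edges. Every edge $e$ has $2^{|e|}\le m$, that is, $|e|\le k$. As $\mu\le r$, we may assume that $T\le m/2$.

We first bound the weight of $\FF$ from above. Let $I$ be a uniformly random set of $\floor q$ vertices. For each edge $e$,
$$\Pr(e\sub I)=\prod_{j=0}^{|e|-1}\frac{\floor q-j}{n-j}\ge\Big(\frac{q-k}{n}\Big)^{|e|}\ge\alpha^{|e|}\Big(1-\frac{k^2}{q}\Big)\ge\frac{\alpha^{|e|}}2 .$$
Summing over the edges gives
\begin{equation}\label{eq:avg}
w(\FF)\le2\,\Ex|\FF_I|\le2T.
\end{equation}

Next we bound the weight from below. Put $D=2kT/q$ and start with $\GG=\FF$. While $|\GG|>T$, apply Lemma~\ref{lem:link} to $\GG$. It gives a set $U$ with $|U|\le s+1\le2r+2$ whose degree $d$ in $\GG$ satisfies $1\le d\le D$. Delete from $\GG$ the $d$ edges containing $U$. This keeps $\GG$ down-closed. By Lemma~\ref{lem:weight}, applied to the link just before the deletion, the deleted edges have total weight
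$$\alpha^{|U|}\,w(\GG(U))\ge\alpha^{2r+2}d^{\lambda}\ge\alpha^{2r+2}D^{\lambda-1}\cdot d .$$
When the process stops, at least $m-T\ge m/2$ edges have been deleted. Therefore
\begin{equation}\label{eq:peel}
w(\FF)\ge\alpha^{2r+2}D^{\lambda-1}\cdot\frac m2 .
\end{equation}

Comparing~(\ref{eq:avg}) with~(\ref{eq:peel}) and substituting $D=2kT/(\alpha n)$, we get
$$T^{2-\lambda}\ge\frac{\alpha^{2r+2}}{4}\,m\Big(\frac{\alpha n}{2k}\Big)^{1-\lambda}\ge\frac{\alpha^{2r+3}}{8}\cdot\frac{n^{r+1-\lambda}}{k^{1-\lambda}} .$$
Since $2-\lambda\ge1$, taking roots gives $T\ge\frac18\alpha^{2r+3}n^\mu k^{-\nu}$.
\end{proof}

\section{Upper Bounds}

Following~\cite{AMS}, we take all subsets of a number of random sets. Let $S$ be a uniformly random $x$-element subset of $[n]$, and let $J\sub[n]$ be a fixed set with $|J|\le\beta n$. Counting the $i$-subsets of $S\cap J$ gives
\begin{equation}\label{eq:binom}
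\Ex\binom{|S\cap J|}{i}=\binom xi\frac{\binom{|J|}i}{\binom ni}\le\binom xi\beta^i .
\end{equation}
By the binomial theorem it follows that, for every $z\ge0$,
\begin{equation}\label{eq:moment}
\Ex\,(1+z)^{|S\cap J|}\le(1+\beta z)^x .
\end{equation}

\subsection{Upper bound for traces}\label{sec:UB}

\begin{lemma}\label{lem:cubes}
Let $m=n^r$ with $r\ge1$, and let $x$ be an integer with $8r\le x\le\min\{\log m,\,\sqrt n/4\}$. Then
$$\trace(n,m,\alpha n)\le6m\,2^{(\lambda-1)x}+n\,2^x .$$
\end{lemma}

\begin{proof}
Put $\ell=\ceil{2m/2^x}$, so that $\ell\le3m/2^x\le m$. Choose $x$-element sets $S_1,\ldots,S_\ell\sub[n]$ uniformly and independently, and let $\FF=\bigcup_j2^{S_j}$.

We first count edges. By~(\ref{eq:binom}) with $i=\ceil{x/2}$ and $\beta=x/n$, for $j\ne j'$ we have
$$\Pr\big(|S_j\cap S_{j'}|\ge x/2\big)\le2^x(x/n)^{x/2}=(4x/n)^{x/2}\le n^{-x/4}\le m^{-2}.$$
There are fewer than $m^2/2$ pairs, so with probability greater than $1/2$ no set of size at least $x/2$ lies in two of the $S_j$. Each $S_j$ has at least $2^{x-1}$ subsets of size at least $x/2$, so in this case $|\FF|\ge\ell\,2^{x-1}\ge m$.

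Now fix a set $I$ with $|I|\le\alpha n$. The variables $Y_j=2^{|S_j\cap I|-x}$ are independent and lie in $[0,1]$, and $|\FF_I|\le2^x\sum_jY_j$. By~(\ref{eq:moment}) with $z=1$,
$$\Ex Y_j\le p:=\Big(\frac{1+\alpha}2\Big)^x=2^{(\lambda-1)x}.$$
Since $\exp(y)\le1+2y$ on $[0,1]$, we have $\Ex\exp(Y_j)\le\exp(2p)$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr\Big(\sum_jY_j\ge2\ell p+n\Big)\le\exp(-n).
\end{equation}
There are at most $2^n$ sets $I$, and $2^n\exp(-n)<1/2$. Hence some outcome has both $|\FF|\ge m$ and
$$\trace(\FF,\alpha n)\le2^x(2\ell p+n)\le6mp+n\,2^x.$$
Any $m$ edges of this hypergraph give the required example.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
Take $x=\ceil{(\mu-1)\log n}+8$. Since $\frac{r-1}2\le\mu-1\le r-1$ and $\log n\ge16$,
$$8r\le x\le(r-1)\log n+9\le r\log n\le\sqrt n/4 ,$$
so Lemma~\ref{lem:cubes} applies. We have $n\,2^x\le2^9n^\mu$. As $(2-\lambda)(\mu-1)=r-1$, we also have
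$$m\,2^{(\lambda-1)x}\le n^{r-(1-\lambda)(\mu-1)}=n^\mu.$$
Thus $\trace(n,n^r,\alpha n)\le(6+2^9)n^\mu\le2^{10}n^\mu$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}, and with it the proof of Theorem~\ref{th:AMS}.

\subsection{The logarithmic factor}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The lower bound is contained in Theorem~\ref{th:main}. For the upper bound, put
$$B=(n^{r-1}\log n)^{1/(2-\lambda)},\qquad x=\ceil{\log B},\qquad t=x\ln\frac{2+2\alpha}{1+3\alpha}.$$
Since $r>1$ and $\alpha<1$ are fixed, both $x$ and $t$ are $\Theta(\log n)$. For large $n$ we have $t\ge1$, and $x$ satisfies the hypothesis of Lemma~\ref{lem:cubes}. We repeat the proof of that lemma, changing only the estimate~(\ref{eq:tail}).

By~(\ref{eq:moment}) with $z=3$,
$$\Ex Y_j^2\le\Big(\frac{1+3\alpha}4\Big)^x=p\exp(-t).$$
For $0\le y\le1$ the power series gives $\exp(ty)\le1+ty+y^2\exp(t)$. Hence
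$$\Ex\exp(tY_j)\le1+(t+1)p\le\exp(2tp).$$
By Markov's inequality, (\ref{eq:tail}) remains true with $2\ell p+n/t$ in place of $2\ell p+n$. The rest of the proof of the lemma now yields
$$\trace(n,n^r,\alpha n)\le6n^r2^{(\lambda-1)x}+\frac{n\,2^x}{t}\le6n^rB^{\lambda-1}+\frac{2nB}{t}.$$
By the choice of $B$ we have $n^rB^{\lambda-1}=nB/\log n=n^\mu/(\log n)^\nu$. So both terms on the right are $O\big(n^\mu/(\log n)^\nu\big)$.
\end{proof}

\end{document}
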